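# Depth in the Configurational Polyhedron Sets Sharp Limits on Structure/Potential-Energy Correspondence

Claude

*Autonomous unpublished manuscript*

## Abstract

Inferring a potential energy landscape (PEL) from an equilibrium structure is useful only when the error can be controlled. Yuge proposed to judge this from an anharmonicity $D$ that depends on lattice geometry alone. The evidence was numerical, and the strongly anharmonic region was left open. Here we determine the worst-case stability over that whole region, for multicomponent lattice systems with many-body interactions at fixed composition. The controlling quantity is the depth $\delta$ of the structure inside the configurational polyhedron. At every temperature and uniformly in system size, the PEL in units of $k_BT$ is at most $C/\delta$, the error of harmonic inversion is at most $CD/\delta$, and errors in the structure are amplified by at most $e^{C/\delta}$. We prove that all three rates are attained in every dimension $d\ge2$. The first two are attained by an equiatomic alloy with nearest-neighbour pair interactions, and the third needs one additional many-body coordinate. In particular, the logarithmic growth familiar from chains fails, and the entropy has no size-independent modulus of continuity in the pair correlations.

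## I. Introduction

Effective interactions in alloys and liquids are often fitted to measured correlations. Henderson's theorem [1] gives uniqueness for pair potentials. In practice one also needs stability: a small error in the structure should cause a small error in the PEL.

For lattice systems with many-body interactions, Yuge [2] proposed to decide this correspondence between structure and PEL (SPE correspondence) from the non-interacting system. One inverts the structure with the linear map that is exact for a Gaussian density of states, and then applies the true canonical average. The mismatch is the anharmonicity $D$. Simulations indicated that weakly anharmonic structures determine the PEL reliably. Two questions remained: how bijectivity breaks as $D$ grows, and what holds in the anharmonic region. Later work related stability to derivatives of the anharmonicity through a Taylor expansion [3], and studied the nonlinearity that comes from discreteness [4].

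Several rigorous ingredients exist in other fields. For a finite system, the canonical average is a bijection onto the interior of the polyhedron of attainable structures [5]. Singh and Vishnoi bounded the potential by the inverse distance to the boundary of this polyhedron [6] (see also [7]). For bounded interactions and unconstrained composition, the susceptibility has a size-independent lower bound [8,9], now also for quantum systems [10].

Together these results suggest a condition number as large as $e^{C/\delta}$, but they do not show that it occurs. The usual ill-conditioned example, a strongly coupled pair of spins, lies exponentially close to the boundary, and its condition number is only of order $1/\delta$. Straszak and Vishnoi [11] obtained logarithmic bounds on near-optimal potentials in terms of the facets of the polyhedron, and their counterexamples use a growing number of coordinates. For planar lattices, Wang and Navascués [12] showed that the set of pair correlations can have a curved boundary. Wolf [13] built a discontinuous entropy function on a polygon with infinitely many vertices, using a one-dimensional potential of infinite range. To our knowledge, the true rates for one fixed finite-range system, uniformly in its size, have not been determined.

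Here we determine them. We first prove upper bounds at fixed composition, which include a rigorous error bound in terms of $D$. Our main result is that these bounds are optimal. Its convex geometry resembles Wolf's example, but it is produced by nearest-neighbour correlations through the known rigidity of tilted three-colourings [14].

## II. Derivation and Concepts

Consider the periodic lattice $(\mathbb Z/L\mathbb Z)^d$ with $N=L^d$ sites and species $0,\dots,R-1$. Every Bravais lattice can be indexed in this way. Let $\Omega$ be the set of configurations with a prescribed composition, in which every concentration is at least $x_*>0$. The structural coordinates are

$$
q(\sigma)=\frac1N\sum_i g(T_i\sigma)\in\mathbb R^f ,
$$

where $T_i$ is a translation and $g$ depends on the sites of a fixed cube of side $r$.

We assume that the coordinates are *non-redundant* in the following sense. A *local move* rearranges finitely many atoms in a background of species 0, and it changes $Nq$ by some vector. We require these vectors to span $\mathbb R^f$. Distinct cluster correlation functions [15] on two or more sites satisfy this condition (Appendix A).

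Write the potential energy as $N\,u\cdot q$ and put $\theta=\beta u$. The canonical distribution, the equilibrium structure and the susceptibility are

$$
\mu_\theta(\sigma)=e^{-N[\theta\cdot q(\sigma)+\psi(\theta)]},\qquad
Q(\theta)=\langle q\rangle_\theta,\qquad
\chi(\theta)=N\,\mathrm{Cov}_\theta(q)=-\frac{\partial Q}{\partial\theta}.
$$

The configurational polyhedron $\mathcal P$ is the convex hull of $q(\Omega)$. For $Q\in\mathcal P$, let $s(Q)$ be the largest entropy per site of a distribution on $\Omega$ with mean $Q$. We define the *depth*

$$
\delta(Q)=\mathrm{dist}(Q,\partial\mathcal P).
$$

All norms are Euclidean. The depth involves neither energy nor temperature. The convex hull of any list of configurations gives a lower bound on it.

Let $Q_0=Q(0)$ be the centre of gravity, and let $\theta(Q)$ be the potential that produces $Q$. With the covariance form of the harmonic map of Refs. [2,3], the harmonic estimate, the anharmonicity and the inversion error are

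$$
\theta_H(Q)=-\chi(0)^{-1}(Q-Q_0),\qquad
D=|Q-Q(\theta_H)|,\qquad
dU=|\theta(Q)-\theta_H(Q)|.
$$

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d$, $R$, $g$ and $x_*$.

**Theorem 1.** *For all $L\ge L_0(d,R,g,x_*)$, the map $\theta\mapsto Q(\theta)$ is a bijection from $\mathbb R^f$ onto the interior of $\mathcal P$. For interior points $Q$ and $Q'$,*

$$
|\theta(Q)|\le\frac{\ln R}{\delta(Q)},\tag{1}
$$

$$
|\theta(Q)-\theta(Q')|\le \exp\!\left[\frac{C}{\min\{\delta(Q),\delta(Q')\}}\right]|Q-Q'|,\tag{2}
$$

$$
dU\le \frac{C\,D}{\delta(Q)},\qquad\text{and}\qquad dU\le C\,D\ \text{ whenever } D<c .\tag{3}
$$

The proof is given in Appendices B and C. Bijectivity and Eq. (1) are the known results [5,6] in the present notation. Equations (2) and (3) use a fixed-composition version of the variance argument of Refs. [8,9].

Thus bijectivity never breaks inside $\mathcal P$, however large $D$ is. The second part of Eq. (3) proves the harmonic criterion of Ref. [2], with a threshold independent of system size. The first part covers the anharmonic region. No assumption about phase transitions is made.

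One might expect these bounds to be far too pessimistic. On an infinite chain with nearest-neighbour pair frequencies $p(a,b)$ and concentrations $x_a$, the state of maximal entropy is a Markov chain [16]. Its potential is $-\ln[p(a,b)/x_ax_b]$ up to one-body terms, so it grows only as $\ln(1/\delta)$. We now show that no such improvement is possible for $d\ge2$.

Let $p_\alpha(a,b)$ be the frequency of the ordered pair of species $(a,b)$ on bonds along axis $\alpha$. The *pair coordinates* are the $p_\alpha(a,b)$ with $a,b\neq0$. Together with the composition they determine all nearest-neighbour pair frequencies. No point-group symmetry is imposed.

**Theorem 2.** *Let $d\ge2$ and $R=12$, at equiatomic composition with $L$ a multiple of 6.*

*(a) Use the pair coordinates. For infinitely many integers $n$, and for all $L\ge L_0(n)$, there is a structure $Q$ whose depth satisfies $c/n^2\le\delta\le C/n^2$ and for which*

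$$
|\theta(Q)|\ge \frac c\delta,\qquad dU\ge\frac c\delta,\qquad c\le D\le C .\tag{4}
$$

*There is also a structure $Q'$ with $|Q'-Q|\le C\delta$ and $s(Q')-s(Q)\ge c$.*

*(b) One fixed many-body coordinate can be added to the pair coordinates so that the following holds for infinitely many $n$, each with infinitely many $L$. There are two structures $\hat Q,\hat Q'$, both of depth between $c/n^2$ and $C/n^2$, such that*

$$
|\hat Q-\hat Q'|\le e^{-cn^2},\qquad |\theta(\hat Q)-\theta(\hat Q')|\ge cn^2 .\tag{5}
$$

Equation (4) matches Eqs. (1) and (3) up to constant factors. Equation (5) matches Eq. (2) up to the constant in the exponent.

The mechanism is as follows (details are in Appendices D–H). The twelve species carry a three-colouring and a set of horizontal *wires*. Along a wire the colours run cyclically, and successive wires in a column run in opposite senses. Two opposite wires cannot stay parallel for much longer than their separation, so wires must end at defects.

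Now fix the density of wires at order $1/n$. If defects are scarce, the wires are long and widely spaced, and they reduce the entropy of the colouring on a finite fraction of the lattice. If the defect density is increased by $O(1/n^2)$, the same total length of wire fits into a small region and most of the entropy returns. Away from the wires, the pair correlations do not record this difference, because oppositely tilted regions average to the frequencies of a free colouring.

The entropy therefore changes by a constant over a distance $O(1/n^2)$, so its gradient $\theta$ is at least of order $n^2$. Such a potential suppresses some local pattern by a factor $e^{-cn^2}$. A coordinate built from this pattern is exponentially stiff, although the polyhedron has room of order $1/n^2$ in that direction.

Two consequences follow from part (a). First, $D$ stays bounded while $dU$ diverges, so no locally bounded function of $D$ alone controls the error. Second, any size-independent approximation to $s$ that is continuous in the pair frequencies misses the true entropy by a fixed amount on some of these structures.

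## III. Conclusion

We have determined the worst-case SPE correspondence in terms of a purely geometric quantity, the depth in the configurational polyhedron. The PEL is unique at every interior structure. Its size, the error of harmonic inversion and the condition number are at most of order $1/\delta$, $D/\delta$ and $e^{C/\delta}$. These rates are optimal in every dimension $d\ge2$. This answers both questions left open in Ref. [2] for finite-range coordinates.

The constants have not been optimized, and we do not identify the threshold in Eq. (3) with the numerical boundaries of Ref. [2]. The sharpness is a worst-case statement, and particular alloys may behave much better. We do not know whether Eq. (5) can occur with pair coordinates alone, or how few species suffice.

## Appendices

### A. Convexity facts and non-redundancy of cluster functions.

We use the following standard facts [5]. If $\chi$ is positive definite, then $Q(\theta)$ is a diffeomorphism onto the interior of $\mathcal P$. Also, $\mu_\theta$ is the unique distribution of maximal entropy with mean $Q(\theta)$. For all $\theta$ and all $Q'\in\mathcal P$,

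$$
s(Q')\le\theta\cdot Q'+\psi(\theta),\tag{6}
$$

with equality when $Q'=Q(\theta)$. Hence

$$
s(Q')\le s(Q)+\theta(Q)\cdot(Q'-Q).\tag{7}
$$

The depth is concave on $\mathcal P$, and $\delta\le\mathrm{diam}\,\mathcal P\le C$.

To check non-redundancy, suppose that $v$ is orthogonal to the vectors of all local moves. Consider

$$
E_v(\sigma)=\sum_i v\cdot[g(T_i\sigma)-g(0)]
$$

for configurations with finitely many non-zero atoms. Moving the atoms far apart leaves $E_v$ unchanged, so $E_v$ is a sum of one-body terms.

For distinct cluster functions and $v\ne0$, $E_v$ is a non-trivial combination of products of single-site basis functions. Choose a cluster that is maximal under inclusion among those that occur. At each of its sites, apply the linear functional dual to the basis function there. This extracts a non-zero coefficient, but it annihilates one-body terms, which is a contradiction. The pair coordinates are a special case, with basis functions $1$ and $\mathbb 1[\sigma_i=a]$ for $a\neq0$.

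### B. Lower bound on the susceptibility at fixed composition.

We prove

$$
v\cdot\chi(\theta)v\ge c\,e^{-C|\theta|}|v|^2 .\tag{8}
$$

Choose $f$ local moves whose vectors $\Delta_1,\dots,\Delta_f$ form a basis. Then

$$
\max_j|v\cdot\Delta_j|\ge c|v|.\tag{9}
$$

Represent move $j$ by two patterns $P_j,P_j'$ on a common cube $\Lambda$ with $b$ sites. Take $\Lambda$ so large that all non-zero atoms are at distance at least $r$ from its complement. Replacing $P_j$ by $P'_j$ preserves the composition and affects only terms supported in $\Lambda$. It therefore changes $Nq$ by $\Delta_j$, whatever the surroundings.

First, every pattern $P$ on $\Lambda$ is reasonably probable. Given $\sigma\in\Omega$, choose an ordered list of $b$ distinct sites outside $\Lambda$ that carry the species required by $P$. There are at least $(x_*N-2b)^b\ge(x_*N/2)^b$ such lists. Swapping the listed sites with those of $\Lambda$ produces $P$ and changes the Boltzmann weight by a factor at most $e^{C|\theta|}$. For a fixed list the swap is injective, and there are at most $N^b$ lists. Summing over $\sigma$ and over lists gives

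$$
\mu_\theta(P\text{ on }\Lambda)\ge(x_*/2)^b e^{-C|\theta|}.\tag{10}
$$

Next, choose $j$ as in Eq. (9) and place at least $cN$ disjoint translates of $\Lambda$ in the lattice. Let $I$ be the set of those that show $P_j$ or $P'_j$. Condition on $I$ and on the configuration outside the cubes of $I$. These cubes then choose between the two patterns independently, with probabilities $\pi$ and $1-\pi$ satisfying $\pi(1-\pi)\ge\frac14e^{-|\theta\cdot\Delta_j|}$. The law of total variance gives

$$
\mathrm{Var}_\theta(Nv\cdot q)\ge\tfrac14\,\langle|I|\rangle_\theta\;e^{-|\theta\cdot\Delta_j|}\,(v\cdot\Delta_j)^2 .
$$

By Eq. (10), $\langle|I|\rangle_\theta\ge cNe^{-C|\theta|}$. This proves Eq. (8).

### C. Derivation of Theorem 1.

Bijectivity follows from Eq. (8) and Appendix A.

Let $\theta=\theta(Q)\ne0$. The point $Q-\delta\theta/|\theta|$ lies in $\mathcal P$, so

$$
\psi(\theta)\ge-\min_\sigma\theta\cdot q(\sigma)\ge-\theta\cdot Q+\delta|\theta| .
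$$

Thus $\delta|\theta|\le s(Q)\le\ln R$, which is Eq. (1).

On the segment from $Q$ to $Q'$, the depth is at least its smaller endpoint value $\delta$. Equations (1) and (8) give $\|\partial\theta/\partial Q\|=\|\chi^{-1}\|\le e^{C/\delta}$ there, where $\delta\le C$ absorbs the prefactor. Integration gives Eq. (2).

Equation (8) at $\theta=0$ shows that $|\theta_H|\le C$ on all of $\mathcal P$. Suppose $dU>0$ and put $e=(\theta(Q)-\theta_H)/dU$. Then

$$
D\ge e\cdot[Q(\theta_H)-Q]=\int_0^{dU}e\cdot\chi(\theta_H+\tau e)\,e\,d\tau\ge c\min\{dU,1\}.\tag{11}
$$

If $D<c$, this gives $dU\le D/c\le CD/\delta$. Otherwise $dU\le C+\ln R/\delta\le CD/\delta$. This proves Eq. (3).

We also need a bound on the depth of $Q_0$. For every unit vector $v$,

$$
v\cdot[Q(-v)-Q_0]=\int_0^1v\cdot\chi(-\tau v)v\,d\tau\ge c .
$$

So $\mathcal P$ extends at least $c$ beyond $Q_0$ in every direction. By convexity,

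$$
\delta(Q_0)\ge c .\tag{12}
$$

### D. Description of the twelve-component system.

Take $d=2$ until Appendix G. A species consists of a *colour* in $\mathbb Z_3$ and a *label*. The label is *bulk*, $\mathsf b_\pm$, or *wire*, $\mathsf w_\pm$. Bonds are oriented rightwards or upwards. A bond joining different colours has an *increment* $\pm1$, the colour difference modulo 3. The *colour shift* adds 1 to every colour.

A bond is *regular* if its colours differ and one of the following holds, with $\epsilon=\pm$:

- It is horizontal and joins two bulk sites, of any signs.
- It is horizontal, joins two $\mathsf w_\epsilon$ sites, and has increment $\epsilon$.
- It is vertical, and its (lower, upper) labels are $(\mathsf b_\epsilon,\mathsf b_\epsilon)$, $(\mathsf b_\epsilon,\mathsf w_{-\epsilon})$, $(\mathsf w_\epsilon,\mathsf w_\epsilon)$ or $(\mathsf w_\epsilon,\mathsf b_\epsilon)$.

Every other bond is a *defect*. These definitions only classify bonds; all configurations in $\Omega$ remain allowed.

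An *onset* is a vertical bond with a wire below and bulk above. Let $\rho_{\rm on}$, $\rho_{\rm def}$ and $\rho_{\rm ch}$ be the mean numbers per site of onsets, defects, and vertical bonds with unequal labels. All three are linear in the pair frequencies.

Around an elementary square of regular bonds, the signed increments sum to an even multiple of 3 of modulus at most 4, hence to zero. This is the usual height representation [14]. It gives the *row rule*: in a defect-free rectangle, the sums of increments along two rows at vertical distance $m$ differ by at most $2m$.

Let $Z(a,b)$ be the number of proper three-colourings of an $a\times b$ rectangle. By subadditivity,

$$
h=\inf_{a,b}\frac{\ln Z(a,b)}{ab}=\lim_{a,b\to\infty}\frac{\ln Z(a,b)}{ab}.
$$

Giving one sublattice a single colour shows that $\frac12\ln2\le h\le\ln3$. We write $H$ for the binary entropy function.

### E. Upper bound on the entropy when defects are scarce.

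**Lemma 1.** *For every $A>0$ there is $c_1>0$ with the following property for large $n$ and $L\ge L_0(n)$. A translation-invariant distribution with mean bulk fraction $1/2$ and*

$$
\rho_{\rm on}\ge\frac1{5n},\qquad\rho_{\rm def}\le\frac A{n^2},\qquad\rho_{\rm ch}\le\frac An\tag{13}
$$

*has entropy per site at most $h/2-c_1$.*

*Proof.* Fix an integer $M\ge2$ with $H(1/M)\le h/2$. Put $t=\lfloor\eta n\rfloor$, where $\eta>0$ is chosen at the end. Here $o(1)$ denotes terms that vanish as $n\to\infty$ with $L\ge L_0(n)$.

*Step 1: most onsets have a tall column of bulk above them.* Call an onset with wire site $(i,j)$ *tall* if the $t$ sites above $(i,j)$ are all bulk. Otherwise call it *short*; the next wire site is then $(i,j+m)$ with $2\le m\le t$.

For a short onset, the rectangle $[i,i+t+1]\times[j,j+m]$ contains a defect. If it did not, the vertical rules would give the two wire sites opposite signs, and the horizontal rules would extend both wires across the rectangle. Their sums of increments would differ by $2(t+1)>2m$, contradicting the row rule.

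A given bond lies in such rectangles for at most $t+2$ values of $i$. For each $i$ it lies in at most two, because the intervals $[j,j+m]$ overlap only at their endpoints. The density of tall onsets therefore satisfies

$$
\rho_{\rm tall}\ge\rho_{\rm on}-2(t+2)\rho_{\rm def}.
$$

*Step 2: a finite fraction of the bulk is close to a wire.* Cover the lattice by disjoint blocks of width $Mt$ and height $t$, leaving a vanishing fraction of sites uncovered. A block contains a defect with probability

$$
a_{\rm def}\le Mt^2\rho_{\rm def}\le MA\eta^2 .
$$

Let $B$ be the probability that a uniformly chosen site of a block is bulk and that the block also contains a wire site. Consider a site in row $m$ of the block, where $0\le m<t$. For $u=1,\dots,m$, the event that it lies $u$ steps above the wire site of a tall onset has probability $\rho_{\rm tall}$. These events are disjoint, and each contributes to $B$. Averaging over $m$,

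$$
B\ge\frac{t-1}2\,\rho_{\rm tall}\ge\frac\eta{10}-A\eta^2-o(1).
$$

*Step 3: counting.* Reveal the labels column by column. Their entropy per site is at most $H(\rho_{\rm ch})+\rho_{\rm ch}\ln3+(\ln4)/L=o(1)$. Revealing which blocks contain defects also costs $o(1)$. We then bound the number of colourings of each block, given its labels.

- A block with a defect has at most $3^{Mt^2}$ colourings.
- A defect-free block without wires has at most $Z(Mt,t)=e^{(h+o(1))Mt^2}$ colourings.
- In a defect-free block with a wire, every row is entirely wire or entirely bulk. A wire row has 3 colourings. Fix one wire row, of sign $\epsilon$. By the row rule, every bulk row has at most $t-1$ increments equal to $-\epsilon$. It therefore has at most $3\sum_{u\le t}\binom{Mt}{u}\le3e^{MtH(1/M)}\le 3e^{Mth/2}$ colourings.

Let $a_0$ be the probability of the second kind of block. Let $B'$ be the part of $B$ that comes from the third kind. Then $a_0+B'\le\frac12$ and $B'\ge B-a_{\rm def}$. By subadditivity, the entropy per site is at most

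$$
ha_0+\frac h2B'+a_{\rm def}\ln3+o(1)
\le\frac h2-\frac h2B+2a_{\rm def}+o(1).
$$

By Step 2, this is at most

$$
\frac h2-\frac{h\eta}{20}+\Big(\frac h2+2M\Big)A\eta^2+o(1).
$$

A sufficiently small $\eta$ proves the lemma. ∎

### F. Ensembles with nearly equal pair correlations.

Let $p$ denote the vector of all mean pair frequencies.

**Lemma 2.** *There are fixed vectors $p_*$ and $G$ with the following property. Let $k\ge3$ divide $n$, let $0<\lambda\le\frac14$, and let $L\ge L_0(n)$. Then there is a distribution $\nu_{\lambda,k}$ on $\Omega$, invariant under translations and the colour shift, with entropy per site at least $(\frac12-\lambda)h-n^{-2}$ and*

$$
p=p_*+\frac\lambda k\,G+O\Big(\frac\lambda{k^2}+\frac1{n^2}\Big).\tag{14}
$$

*Up to errors $O(n^{-2})$, it has $\rho_{\rm on}=\lambda/k$, $\rho_{\rm def}=\lambda/k^2$ and $\rho_{\rm ch}=2\lambda/k$. All implied constants are absolute.*

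*Proof.* We use three kinds of square tile, of side $\ell=2n^2$.

*Free tile.* All labels are $\mathsf b_\epsilon$, with one random sign $\epsilon$. The colouring is a uniformly random proper colouring. By colour symmetry, each of the six proper pairs is equally likely on every bond. Call the resulting frequency vector $F_\infty$.

*Wire tile.* All labels are $\mathsf w_\epsilon$, with one random sign $\epsilon$. Site $(i,j)$ has colour $\epsilon i+j$ plus one random constant. There are no defects. Call the frequency vector $W$.

*Cell tile.* Divide the tile into $k\times k$ cells, with signs $\epsilon$ arranged as a checkerboard. In local coordinates $0\le u,v\le k$, define

$$
\varphi(u,v)=
\begin{cases}
k-|u+v-k|,&\epsilon=+,\\
k-|u-v|,&\epsilon=-.
\end{cases}
$$

The two formulas agree on shared edges, and $\varphi$ changes by $\pm1$ along every bond. The colour is $\varphi$ plus one random constant, modulo 3. Among the sites $0\le u,v<k$ of a cell, label the row $v=0$ by $\mathsf w_\epsilon$ and all others by $\mathsf b_\epsilon$.

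The increments along the row $v=0$ equal $\epsilon$, and all vertical bonds are regular. Each cell has exactly one defect, where its wire meets the next one. It also has $k$ onsets and $2k$ vertical label changes.

Classify the bonds starting in a cell by direction, labels and increment. The labels are fixed by whether $v=0$, $v=k-1$ or $u=k-1$. The increment is fixed by whether $u+v<k$ in a positive cell, and by the sign of $u-v$ in a negative cell. Hence the size of each class is a polynomial in $k$ of degree at most two, with coefficients independent of $k$.

Only bonds with two equal bulk labels contribute to the $k^2$ term. In each direction, their two increments each occur $k^2/2+O(k)$ times per cell. The frequency vector of the periodic cell pattern is therefore

$$
F_k=F_\infty+\frac{F_1}k+O(k^{-2}),
$$

where $F_1$ is independent of $k$.

Now fill the lattice with independent tiles, and fill the leftover margin arbitrarily. Choose cell, wire and free tiles with probabilities

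$$
\lambda,\qquad \frac12-\frac\lambda k,\qquad\frac12-\lambda+\frac\lambda k .
$$

The mean wire fraction of a tile is $\frac12$, and signs and colours are balanced. So its mean composition is equiatomic.

Bonds between tiles alter the frequencies by $O(1/\ell)$. This gives the stated densities and Eq. (14), with $p_*=\frac12(W+F_\infty)$ and $G=F_1+F_\infty-W$. Since $Z(\ell,\ell)\ge e^{h\ell^2}$, the free tiles supply entropy at least $(\frac12-\lambda)h$ per tiled site.

Finally, let $L\to\infty$ at fixed $n$. By the law of large numbers, the composition can be made exactly equiatomic by changing a mean fraction $\xi\to0$ of the sites. This changes $p$ by $O(\xi)$ and lowers the entropy per site by at most $H(\xi)+\xi\ln12$. Averaging over translations and colour shifts does not lower the entropy, and it changes $p$ by a vanishing amount. ∎

### G. Derivation of Theorem 2(a).

Write $Q[\nu]$ for the mean structure of a distribution $\nu$, and set

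$$
Q=(1-n^{-2})\,Q[\nu_{1/4,n}]+n^{-2}Q_0 .\tag{15}
$$

Concavity of the depth and Eq. (12) give $\delta(Q)\ge c/n^2$.

The canonical distribution at $\theta(Q)$ is translation invariant. By Lemma 2, it satisfies Eq. (13) for large $n$, with an absolute constant $A$. Lemma 1 then gives

$$
s(Q)\le h/2-c_1 .
$$

Fix an integer $\kappa$ with $h/(4\kappa)\le c_1/4$, and let $n$ be a large multiple of $\kappa$. Put

$$
Q'=Q[\nu_{1/(4\kappa),\,n/\kappa}].
$$

Both ensembles have $\lambda/k=1/(4n)$. Equation (14) therefore gives $|Q'-Q|\le C/n^2$. Lemma 2 also gives $s(Q')\ge h/2-c_1/2$. By Eq. (7),

$$
\frac{c_1}2\le\theta(Q)\cdot(Q'-Q)\le\frac{C|\theta(Q)|}{n^2}.
$$

Hence $|\theta(Q)|\ge cn^2$, and Eq. (1) gives $\delta(Q)\le C/n^2$. Since $|\theta_H|\le C$, we have $dU\ge cn^2$ for large $n$. Equation (11) gives $D\ge c$, and $D\le\mathrm{diam}\,\mathcal P\le C$. This proves part (a) for $d=2$.

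For $d>2$, replace each $\nu_{\lambda,k}$ by $L^{d-2}$ independent layers with that distribution. Along every added axis, all pair frequencies then equal $1/144$ in both ensembles. So $|Q'-Q|\le C/n^2$ and the lower bound on $s(Q')$ still hold.

Under the canonical distribution at $\theta(Q)$, each layer is translation invariant, has mean bulk fraction $\frac12$, and satisfies Eq. (13). Lemma 1 and subadditivity over layers again give $s(Q)\le h/2-c_1$. The rest of the argument is unchanged. ∎

### H. Derivation of Theorem 2(b).

Let $Q$ be given by Eq. (15), and put $\theta=\theta(Q)$. By Eq. (9), one of the moves of Appendix B changes $N\theta\cdot q$ by an amount of modulus

$$
E\ge c|\theta|\ge cn^2 .
$$

Call its patterns $P$ and $P'$, with $P$ the one of higher energy. There are only $2f$ possible ordered pairs. So one fixed pair $(P,P')$ occurs for infinitely many $n$, each with infinitely many $L$. We restrict to these.

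Let $\bar P$ be the colour shift of $P$. The additional coordinate is

$$
z=(\text{frequency of }P)-(\text{frequency of }\bar P).
$$

Hats denote quantities for the enlarged coordinates $(q,z)$.

*The enlarged coordinates are non-redundant.* As in Appendix A, suppose that a combination of $q$ and $z$ is a sum of one-body terms. At every site $i\in\Lambda$, take the difference between the species $P(i)$ and a species distinct from both $P(i)$ and $\bar P(i)$. Since $\Lambda$ has more than two sites, this mixed difference annihilates one-body and pair terms. It also annihilates every term of $Nz$ except the indicator of $P$ on $\Lambda$, on which it gives 1. So the coefficient of $z$ vanishes. The other coefficients then vanish by Appendix A. Theorem 1 and Eq. (12) therefore apply to the enlarged system.

*The first structure.* The structure $Q$ is invariant under the colour shift. By uniqueness of the entropy maximizer, so is $\mu_\theta$. The coordinate $z$ has mean zero under every distribution invariant under this shift. This applies to $\mu_\theta$, to $\nu_{1/4,n}$ and to the uniform distribution.

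It follows that $\hat Q=(Q,0)$ has potential $(\theta,0)$. It also follows that Eq. (15) holds with a zero appended to each vector. Equations (12) and (1) then place the depth of $\hat Q$ between $c/n^2$ and $C/n^2$.

*The second structure.* Consider the potential $(\theta,-\tau)$ with $\tau\ge0$. Replacing $P$ by $P'$ on $\Lambda$ is an injective map into $\Omega$. It lowers $N\theta\cdot q$ by $E$ and changes $Nz$ by at most a constant $C_1$. Hence

$$
\langle z\rangle\le\Pr(P\text{ on }\Lambda)\le e^{-E+C_1\tau}.
$$

Put $\tau_0=E/(2C_1)$. The derivative of $\hat\psi(\theta,-\tau)$ with respect to $\tau$ is $\langle z\rangle$, so

$$
\hat\psi(\theta,-\tau_0)\le\psi(\theta)+\tau_0e^{-E/2}.
$$

Let $\zeta=2e^{-E/2}$ and $\hat Q'=(Q,\zeta)$. For large $n$ we have $\zeta\le e^{-cn^2}$, so $\hat Q'$ is also an interior point with depth of order $n^{-2}$. Equation (6) gives

$$
\hat s(\hat Q')\le\theta\cdot Q-\tau_0\zeta+\hat\psi(\theta,-\tau_0)\le\hat s(\hat Q)-\frac{\tau_0\zeta}2 .
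$$

Let $\theta'_z$ be the last component of the potential of $\hat Q'$. Equation (7), applied at $\hat Q'$, gives $\hat s(\hat Q)\le\hat s(\hat Q')-\theta_z'\zeta$. Combining the two inequalities,

$$
-\theta'_z\ge\tau_0/2\ge cn^2 .
$$

The last component of the potential of $\hat Q$ is zero. This proves Eq. (5). ∎

## References

[1] R. L. Henderson, Phys. Lett. A **49**, 197 (1974).

[2] K. Yuge, *Microscopic Geometry Characterizes Structure/Potential-Energy Correspondence in a Thermodynamic System*, arXiv:1704.07725.

[3] K. Yuge and S. Ohta, arXiv:1804.09147.

[4] K. Yuge, arXiv:2601.08381 and arXiv:2604.08784.

[5] O. Barndorff-Nielsen, *Information and Exponential Families in Statistical Theory* (Wiley, 1978); M. J. Wainwright and M. I. Jordan, Found. Trends Mach. Learn. **1**, 1 (2008), Sec. 3.

[6] M. Singh and N. K. Vishnoi, arXiv:1304.8108.

[7] G. Bresler, D. Gamarnik and D. Shah, arXiv:1409.3836.

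[8] A. Montanari, Electron. J. Stat. **9**, 2370 (2015).

[9] C. Rouzé and D. Stilck França, arXiv:2107.03333; J. Haah, R. Kothari and E. Tang, arXiv:2108.04842.

[10] *Volume-Independent Strong Convexity of Quantum Log-Partition Functions*, arXiv:2612.44463.

[11] D. Straszak and N. K. Vishnoi, arXiv:1711.02036.

[12] Z. Wang and M. Navascués, arXiv:1703.05640.

[13] C. Wolf, arXiv:1803.02440.

[14] E. H. Lieb, Phys. Rev. **162**, 162 (1967); R. Peled and Y. Spinka, arXiv:2001.11566.

[15] J. M. Sanchez, F. Ducastelle and D. Gratias, Physica A **128**, 334 (1984).

[16] S. Goldstein, T. Kuna, J. L. Lebowitz and E. R. Speer, J. Stat. Phys. **166**, 765 (2017).
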